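\documentclass[a4paper,11pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\law}{Law}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the mean field limit\\ for stochastic systems modelling grid cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A noisy network of grid cells can be modelled by $N$ columns of $M$ reflected diffusions, placed on a grid in the cortex. Carrillo, Clini and Solem proved its mean field limit, with rates for the particles and for the empirical measure. We give a short, self-contained proof. Each neuron is compared with all the limiting particles in its own cube of the grid, and these are all driven by the Brownian motion of that neuron. No spatial regularity estimate for the limit, no Riemann sum estimate and no PDE theory are then needed. We also correct the small-time factor in the original statement.
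\end{abstract}

\section{Introduction}

Grid cells, first recorded in 2005 \cite{Hafting}, are neurons whose periodic firing patterns help a mammal keep track of where it is. A standard description of their collective activity is the attractor network of Burak and Fiete \cite{BF}. To study the effect of noise on this network, Carrillo, Holden and Solem \cite{CHS} proposed a nonlinear Fokker--Planck system, obtained as a formal limit of many noisy neurons.

That limit was justified by Carrillo, Clini and Solem \cite{CCS}. Their theorem is the starting point of the fluctuation analysis in \cite{Clini} and is reviewed in \cite{CR}. We know of no other proof of it, and the purpose of this note is to give a simpler one.

The model consists of $N$ columns, located at the centres $X_i$ of equal cubes $Q_i$ which partition $Q=[0,1]^d$. Each column holds $M$ neurons. The activity of neuron $k$ of column $i$ in the direction $\beta\in\{1,2,3,4\}$ obeys
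\begin{equation}\label{concrete}
\tau^\beta(X_i)\,du_{ik}^\beta=\Big[-u_{ik}^\beta+\phi\Big(B^\beta(X_i,t)+\frac1{4NM}\sum_{\gamma,j,m}K^\gamma(X_i-X_j)u_{jm}^\gamma\Big)\Big]dt+\sigma\,dW_{ik}^\beta+d\lambda_{ik}^\beta .
\end{equation}
Here $\tau^\beta$ is a relaxation time, $\phi$ a firing rate, $B^\beta$ an input and $K^\gamma$ a connectivity kernel. The reflection term $\lambda_{ik}^\beta$ keeps the activity nonnegative. The data are independent for different $k$, but may be correlated between columns. In the limit there is a McKean--Vlasov particle $\bar u_k(x,t)$ at every $x\in Q$, with law $f(t,x)$. In \cite{CCS} these particles are driven by a Gaussian field with correlation length $\epsilon$.

The proof in \cite{CCS} compares $u_{ik}$ with $\bar u_k(X_i)$. The empirical measure of the latter particles is biased: its mean is a Riemann sum for $f$. Controlling the bias, uniformly in $\epsilon$, takes four steps:
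\begin{enumerate}\itemsep0pt
\item a H\"older estimate for $x\mapsto\bar u_k(x)$, with a constant that blows up as $\epsilon\to0$;
\item uniqueness for the Fokker--Planck equation, which shows that $f$ does not depend on $\epsilon$;
\item a H\"older estimate for $x\mapsto f(t,x)$ in Wasserstein distance, deduced from the first two steps;
\item Riemann sum estimates, one for the interaction and one for the empirical measure.
\end{enumerate}

We use a comparison system that has no bias. For \emph{every} $x\in Q_i$, let $V_k(x)$ be the limiting particle at $x$, driven by the Brownian motion $W_{ik}$. It still has law $f(t,x)$, so
\[
g_M(t)=\frac1M\sum_{k=1}^M\int_Q\delta_{(x,V_k(x,t))}\,dx
\]
is an average of $M$ independent random measures, each with mean exactly $f(t)$. Since $u_{ik}$ and $V_k(x)$ share their noise, one application of Gr\"onwall's lemma bounds their distance for all $x\in Q_i$ at once. At the centre of the cube $V_k(X_i)=\bar u_k(X_i)$, and this gives the theorem. The four steps above are not needed, and the spatial covariance of the noise never enters.

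\begin{remark}[Origin of the ingredients]
Coupling through a common Brownian motion, followed by a variance computation, is the classical method presented by Sznitman \cite{Sz91}; see \cite{Sz84} for reflected diffusions. Writing a network as a step function on the space of labels is standard for deterministic graph limits, as in Medvedev \cite{Med}. Bayraktar, Chakraborty and Wu \cite{BCW} observed, for graphon systems, that only the laws need be measurable in the label. They also couple particles with different labels, in order to prove a separate regularity theorem for the laws, on which their rates rely. Deriving a mean field limit from a single stability estimate is the approach of Tanaka \cite{Tanaka} and of Coghi, Deuschel, Friz and Maurelli \cite{CDFM}, for additive noise; the latter paper includes reflection. What we add is the choice of the comparison field $V_k$.
\end{remark}

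Section \ref{sec:prelim} contains the hypotheses and the statements. Sections \ref{sec:particles} and \ref{sec:limit} construct the particle system and its limit, so that no result of \cite{CCS} is used. The mean field limit is proved in Section \ref{sec:error}, and the rate for the empirical measure in Section \ref{sec:empirical}.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Hypotheses and notation}

Fix $T>0$, $\alpha\in(0,1]$ and a filtered probability space satisfying the usual conditions. A Brownian motion is always a standard $4$-dimensional one for this filtration $(\F_t)$. We write $\|Z\|=\E[|Z|^2]^{1/2}$ and $\mathcal C=C([0,T];\R^4)$. For a process $v$, and for a family of processes $v=(v_a)$, set
\[
\|v\|_t=\E\Big[\sup_{r\le t}|v(r)|^2\Big]^{1/2},\qquad \tn{v}_t=\sup_a\|v_a\|_t .
\]
Let $H$ be the Banach space of continuous adapted $\R^4$-valued processes with $\|v\|_T<\infty$. The Wasserstein distance of order one is denoted by $\w_1$.

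\paragraph{Data.}
A \emph{noise field} is any family $(W(x))_{x\in Q}$ of Brownian motions; nothing is assumed about its dependence on $x$. For each $k\in\N$ we are given a noise field $W_k$ and $\F_0$-measurable initial values $\xi_k(x)\in\R^4_+=[0,\infty)^4$. We assume that the families $(\xi_k(x),W_k(x))_{x\in Q}$ are i.i.d.\ in $k$, and that
\[
A:=1+\sup_{x\in Q}\|\xi_k(x)\|<\infty,\qquad
[\xi]_\alpha:=\sup_{x\ne y}\frac{\|\xi_k(x)-\xi_k(y)\|}{|x-y|^\alpha}<\infty .
\]
The setting of \cite{CCS} is the case $\xi_k=u_k(\cdot,0)$ and $W_k=W_k^\epsilon$, for any $\epsilon>0$. As there, $N$ is a $d$-th power, and the cubes $Q_1,\dots,Q_N$ have volume $1/N$ and diameter $h=\sqrt d\,N^{-1/d}$. Common faces are assigned so that the cubes partition $Q$.

\paragraph{Coefficients.}
We collect the drift and the diagonal diffusion coefficient in $c=(b,\sigma)\in\R^4\times\R^4$. For a probability measure $g$ on $Q\times\R^4$ with finite first moment, let
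\[
c(x,r,u,g)=F\Big(x,r,u,\int_{Q\times\R^4}G(x,y,r,u,v)\,g(dy,dv)\Big).
\]
The maps $F$ and $G$ are Borel and $\R^8$-valued, with $|F(x,r,0,0)|+|G(x,y,r,0,0)|\le L$ and
\begin{align}
|F(x,r,u,p)-F(x',r,u',p')|&\le L\big(|u-u'|+|p-p'|+(1+|u'|+|p'|)\,|x-x'|^\alpha\big),\label{hypF}\\
|G(x,y,r,u,v)-G(x',y',r,u',v')|&\le L\big(|u-u'|+|v-v'|\notag\\
&\qquad+(1+|u'|+|v'|)(|x-x'|^\alpha+|y-y'|^\alpha)\big).\label{hypG}
\end{align}
The coefficients of \cite[Section 2.1]{CCS} are obtained by taking $G=(b_1,\sigma_1)$ and letting $F$ have components $b_0^\beta+\phi_{b_\beta}(p^\beta)$ and $\sigma_0^\beta+\phi_{\sigma_\beta}(p^{4+\beta})$. The model \eqref{concrete} is also covered, if $\phi$ is Lipschitz and $B^\beta$, $K^\beta$, $1/\tau^\beta$ are bounded and uniformly $\alpha$-H\"older in space.

Throughout, $C$ denotes constants depending only on $T$, $L$, $d$ and $[\xi]_\alpha$. The hypotheses give
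\begin{equation}\label{growth}
|c(x,r,u,g)|\le C\Big(1+|u|+\int|v|\,dg\Big).
\end{equation}
Suppose that $|x-x'|\le\eta$, and that $\pi(dy,dv,dy',dv')$ is a coupling of $g$ and $g'$ carried by $\{|y-y'|\le\eta\}$. Integrating \eqref{hypG} against $\pi$ and then using \eqref{hypF}, we get
\begin{equation}\label{lip}
|c(x,r,u,g)-c(x',r,u',g')|\le C\Big(|u-u'|+\int|v-v'|\,d\pi+\eta^\alpha\Big(1+|u'|+\int|v'|\,d\pi\Big)\Big).
\end{equation}

\paragraph{Reflection.}
Skorokhod's lemma \cite[Lemma VI.2.1]{RY} states the following. For a continuous real function $z$ with $z(0)\ge0$, there is exactly one continuous nondecreasing $\lambda$, with $\lambda(0)=0$, such that $z+\lambda\ge0$ and $d\lambda$ is carried by $\{z+\lambda=0\}$. Moreover $z+\lambda=\Gamma z$, where
\[
\Gamma z(t)=z(t)+\sup_{r\le t}\max\{-z(r),0\}.
\]
Let $\xi\in L^2(\F_0;\R^4_+)$, let $W$ be a Brownian motion, and let $a=(a_1,a_2)$ be a progressive process in $\R^4\times\R^4$ with $\int_0^T\|a(r)\|^2dr<\infty$. The corresponding reflected It\^o process is
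\[
\RR(\xi,W,a)=\Gamma\Big(\xi+\int_0^\cdot a_1\,dr+\int_0^\cdot a_2\,dW\Big),
\]
where $\Gamma$ and the product $a_2\,dW$ are taken coordinate by coordinate.

\begin{lemma}[Stability under a common noise]\label{lem:stab}
We have $\RR(\xi,W,a)\in H$, and for $t\le T$,
\[
\|\RR(\xi,W,a)-\RR(\xi',W,a')\|_t^2\le48\Big(\|\xi-\xi'\|^2+t\int_0^t\|a_1-a_1'\|^2\,dr+\int_0^t\|a_2-a_2'\|^2\,dr\Big).
\]
\end{lemma}

\begin{proof}
The map $\Gamma$ is $2$-Lipschitz for the supremum norm on $[0,t]$. In each coordinate, apply the Cauchy--Schwarz inequality to the time integral, and Doob's inequality and It\^o's isometry to the stochastic integral. Then sum over the coordinates. Comparing with $\RR(0,W,0)=0$ gives the first claim.
\end{proof}

\paragraph{Equations.}
In this notation the reflected particle system is
\begin{equation}\label{PS}
u_{ik}=\RR\big(\xi_k(X_i),W_k(X_i),c(X_i,\cdot,u_{ik},f_{N,M})\big),\qquad
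f_{N,M}(t)=\frac1{NM}\sum_{j=1}^N\sum_{m=1}^M\delta_{(X_j,u_{jm}(t))}.
\end{equation}
Call a family $v=(v(x))_{x\in Q}$ in $H$ \emph{admissible} if $\tn v_T<\infty$ and $x\mapsto\law(v(x))$ is measurable. It defines probability measures $f^v(t,dx,du)=\law(v(x,t))(du)\,dx$ on $Q\times\R^4$. A solution of the McKean--Vlasov equation with data $(\xi_k,W)$ is an admissible family $\bar u$ such that
\begin{equation}\label{MV}
\bar u(x)=\RR\big(\xi_k(x),W(x),c(x,\cdot,\bar u(x),f^{\bar u})\big)\qquad\text{for every }x\in Q .
\end{equation}
The solutions considered in \cite{CCS} are bounded measurable maps $Q\to H$, so they are solutions in this sense.

Finally, a family of laws $f(t,x)$, identified with $f(t)=f(t,x,du)\,dx$, is a weak solution of the no-flux Fokker--Planck equation if, for all $x$ and $t$,
\begin{equation}\label{FP}
\langle f(t,x),\varphi(t)\rangle=\langle f(0,x),\varphi(0)\rangle+\int_0^t\Big\langle f(r,x),\ \partial_r\varphi+b\cdot\nabla_u\varphi+\frac12\sum_{\beta=1}^4\sigma_\beta^2\,\partial^2_{u^\beta}\varphi\Big\rangle\,dr .
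\end{equation}
Here $b$ and $\sigma$ are evaluated at $(x,r,u,f(r))$, and $\varphi\in C_c^2([0,T]\times\R^4_+)$ is any function with $\partial_{u^\beta}\varphi=0$ on $\{u^\beta=0\}$ for each $\beta$.

\subsection{Main results}

The first two statements provide the objects to be compared.

\begin{theorem}[Well-posedness of the particle system]\label{thm:PS}
The system \eqref{PS} has a unique solution in $H^{NM}$.
\end{theorem}

\begin{theorem}[Well-posedness of the McKean--Vlasov equation]\label{thm:MV}
For every $k$ and every noise field $W$, equation \eqref{MV} has a unique solution $\bar u$. There are laws $f(t,x)$ and Borel maps $\Psi_x:\R^4_+\times\mathcal C\to\mathcal C$, which depend on neither $k$ nor $W$, such that
\begin{equation}\label{rep}
\bar u(x)=\Psi_x(\xi_k(x),W(x)),\qquad \law(\bar u(x,t))=f(t,x),\qquad \tn{\bar u}_T\le CA .
\end{equation}
The family $f$ solves \eqref{FP}. If $x\mapsto W(x)$ is constant on each $Q_i$, then $x\mapsto\bar u(x)\in H$ is continuous on each $Q_i$.
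\end{theorem}

The next two statements are the mean field limit, \cite[Theorems 2.6 and 2.7]{CCS}.

\begin{theorem}[Mean squared error of the particles]\label{thm:main}
Let $u_{ik}$ solve \eqref{PS}, and let $\bar u_k$ solve \eqref{MV} with data $(\xi_k,W_k)$. For all $i\le N$, $k\le M$ and $t\le T$,
\begin{equation}\label{main}
\E\Big[\sup_{r\le t}|u_{ik}(r)-\bar u_k(X_i,r)|^2\Big]^{1/2}\le C\sqrt t\,\Big(\frac1{N^{\alpha/d}}+\frac1{M^{1/2}}\Big)\Big(1+\sup_{x\in Q}\E\big[|\xi_k(x)|^2\big]^{1/2}\Big).
\end{equation}
If $\sigma$ does not depend on its measure argument, as in \eqref{concrete}, then \eqref{main} holds with $t$ in place of $\sqrt t$.
\end{theorem}

\begin{remark}\label{rem:t}
In \cite[Theorem 2.6]{CCS} the factor $t$ is printed for all $\sigma$. That form is false for small $t$: Remark \ref{rem:sharp} gives an example, satisfying the hypotheses of \cite{CCS}, whose error is of order $\sqrt t$. The argument in \cite{CCS} also produces $t$ only in front of the \emph{squared} error. Thus \eqref{main} is the correct general statement. The rates in $N$ and $M$ are unaffected.
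\end{remark}

\begin{theorem}[Rate for the empirical measure]\label{thm:emp}
With $f$ as in Theorem \ref{thm:MV},
\[
\sup_{t\le T}\E\big[\w_1(f_{N,M}(t),f(t))\big]\le C\Big(\frac1{N^{\alpha/d}}+\frac1{M^{1/4}}\Big)\Big(1+\sup_{x\in Q}\E\big[|\xi_k(x)|^2\big]^{1/2}\Big).
\]
\end{theorem}

The constants do not depend on the noise fields. In particular they are uniform in $\epsilon$, which may vary with $N$ and $M$. The diffusion may be degenerate. In \cite[Theorem 2.7]{CCS} the limit is introduced as the unique solution of \eqref{FP} with $f(0,x)=\law(\xi_k(x))$. Whenever that problem has a unique solution, it is our $f$, by Theorem \ref{thm:MV}. Uniqueness for the PDE is a separate statement, which we neither use nor reprove.

\section{Well-posedness of the particle system}\label{sec:particles}

We use Picard iteration in its usual form. Let $\Phi$ map a nonempty closed set of bounded families in $H$ into itself, and suppose that
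\begin{equation}\label{picard}
\tn{\Phi v-\Phi v'}_t^2\le C\int_0^t\tn{v-v'}_r^2\,dr,\qquad t\le T .
\end{equation}
Then $\tn{\Phi^nv-\Phi^nv'}_T^2\le\frac{(CT)^n}{n!}\tn{v-v'}_T^2$, so $\Phi$ has a unique fixed point.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:PS}}]
By \eqref{growth} and Lemma \ref{lem:stab}, the right-hand side of \eqref{PS} defines a map of $H^{NM}$ into itself. Couple two empirical measures by matching atoms with the same index. Then \eqref{lip} with $\eta=0$ and Lemma \ref{lem:stab} give \eqref{picard}.
\end{proof}

\section{Well-posedness of the limiting model}\label{sec:limit}

We solve \eqref{MV} first for piecewise constant noise, and then transfer the solution to any other noise field.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:MV}}]
\emph{Uniqueness and moments.} For admissible $v$, let $\Phi v$ be the right-hand side of \eqref{MV} with $v$ in place of $\bar u$. For deterministic $u,u'$ and every $y$, \eqref{hypG} gives
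\[
\big|\E\,G(x,y,r,u,v(y,r))-\E\,G(x,y,r,u',v'(y,r))\big|\le L\big(|u-u'|+\tn{v-v'}_r\big).
\]
Integrating in $y$ and using \eqref{hypF}, we find
\[
|c(x,r,u,f^v(r))-c(x,r,u',f^{v'}(r))|\le C\big(|u-u'|+\tn{v-v'}_r\big).
\]
Hence $\Phi$ satisfies \eqref{picard}, by Lemma \ref{lem:stab}. The same lemma and \eqref{growth} give $\tn{\Phi v}_t^2\le CA^2+C\int_0^t\tn v_r^2\,dr$. By Gr\"onwall's lemma there is at most one solution, and it satisfies $\tn{\bar u}_T\le CA$.

\emph{Piecewise constant noise.} Let $W$ be constant on each $Q_i$. The bounded families which are continuous on each $Q_i$ are admissible and form a closed set. This set is preserved by $\Phi$. Indeed, for $x,x'\in Q_i$, Lemma \ref{lem:stab} and \eqref{lip} with the diagonal coupling give
\[
\|\Phi v(x)-\Phi v(x')\|_T\le C\|v(x)-v(x')\|_T+C(1+\tn v_T)|x-x'|^\alpha .
\]
Picard iteration therefore yields a solution which is continuous on each $Q_i$.

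\emph{Arbitrary noise.} Let $u^*$ be the solution just found for $k=1$ and a noise field which is constant on $Q$. Put $f(t,x)=\law(u^*(x,t))$. With $x$ and $f$ fixed,
\begin{equation}\label{frozen}
w=\RR\big(\xi,B,c(x,\cdot,w,f)\big)
\end{equation}
is an ordinary reflected equation with Lipschitz coefficients. By Picard iteration it has a unique solution for each initial value $\xi$ and Brownian motion $B$. Let $\Psi_x$ be a Borel version of its solution on the canonical space $\R^4_+\times\mathcal C$, equipped with the product of $f(0,x)$ and Wiener measure.

Every pair $(\xi_k(x),W(x))$ has this product law, because $W(x)$ is independent of $\F_0$. Substituting the pair for the canonical variables commutes with stochastic integration: this is clear for elementary integrands and extends by It\^o's isometry. Hence $\Psi_x(\xi_k(x),W(x))$ is the solution of \eqref{frozen} with these data, and its law depends on neither $k$ nor $W$. Since $u^*(x)$ is one such solution, the marginal at time $t$ is $f(t,x)$. The family $\Psi_x(\xi_k(x),W(x))$ is thus admissible and solves \eqref{MV}, which proves \eqref{rep}.

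Finally, apply It\^o's formula to $\varphi(t,\bar u(x,t))$ and take expectations. The reflection in coordinate $\beta$ acts only on $\{u^\beta=0\}$, where $\partial_{u^\beta}\varphi=0$, so the result is \eqref{FP}.
\end{proof}

\section{Error estimates for the particles}\label{sec:error}

For $x\in Q_i$ and $k\le M$, define
\[
[x]=X_i,\qquad U_k(x)=u_{ik},\qquad V_k(x)=\Psi_x\big(\xi_k(x),W_k(X_i)\big).
\]
Thus $U_k(x)$ and $V_k(x)$ are driven by the same Brownian motion. By Theorem \ref{thm:MV}, $V_k$ solves \eqref{MV} for the noise field $x\mapsto W_k([x])$, the fields $V_1,\dots,V_M$ are independent, and
\begin{equation}\label{V}
\law(V_k(x,t))=f(t,x),\qquad \tn{V_k}_T\le CA,\qquad V_k(X_i)=\bar u_k(X_i).
\end{equation}
We take a version of $V_k$ which is jointly measurable in $(x,\omega)$. One exists because $V_k:Q\to H$ is continuous on each cube: it is uniformly within $2^{-n}$ of a countably valued Borel map, and for each $x$ these approximations converge almost surely in $\mathcal C$.

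Since every cube has volume $1/N$, the random measure
\[
\pi_t=\frac1M\sum_{m=1}^M\int_Q\delta_{([y],\,U_m(y,t),\,y,\,V_m(y,t))}\,dy
\quad\text{couples}\quad f_{N,M}(t)\quad\text{with}\quad
g_M(t)=\frac1M\sum_{m=1}^M\int_Q\delta_{(y,V_m(y,t))}\,dy ,
\]
and it moves positions by at most $h$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Set
\[
\theta=A\,(h^\alpha+M^{-1/2}),\qquad D(t)=\max_{k\le M}\,\sup_{x\in Q}\|U_k(x)-V_k(x)\|_t<\infty .
\]
Fix $k$, $x$ and $r$. The coefficients in the equations for $U_k(x)$ and $V_k(x)$ differ by
\[
\Delta_k(x,r)=c\big([x],r,U_k(x,r),f_{N,M}(r)\big)-c\big(x,r,V_k(x,r),f(r)\big).
\]
Add and subtract $c(x,r,V_k(x,r),g_M(r))$. Bound the first difference by \eqref{lip}, with $\pi=\pi_r$ and $\eta=h$, and the second by \eqref{hypF}. Minkowski's inequality and \eqref{V} then give
\begin{equation}\label{split}
\|\Delta_k(x,r)\|\le C\big(D(r)+Ah^\alpha\big)+L\int_Q\Big\|\frac1M\sum_{m=1}^MZ_m(y)\Big\|\,dy,
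\end{equation}
where
\[
Z_m(y)=G\big(x,y,r,V_k(x,r),V_m(y,r)\big)-\int_{\R^4}G\big(x,y,r,V_k(x,r),v\big)\,f(r,y,dv).
\]

For fixed $y$, the variables $Z_m(y)$ are pairwise orthogonal in $L^2$. Indeed, of two distinct indices at least one, say $m$, differs from $k$. Condition on $(V_l(x,r),V_l(y,r))_{l\ne m}$. This determines $V_k(x,r)$ and every $Z_l(y)$ with $l\ne m$, while $V_m(y,r)$ keeps its law $f(r,y)$. So $Z_m(y)$ has conditional mean zero. Moreover, \eqref{hypG} gives $\|Z_m(y)\|\le2L\|V_m(y,r)\|\le CA$ for every $m$. The last term in \eqref{split} is therefore at most $CAM^{-1/2}$, and
\begin{equation}\label{Delta}
\|\Delta_k(x,r)\|\le C\big(D(r)+\theta\big).
\end{equation}

The initial values of $U_k(x)$ and $V_k(x)$ differ by at most $[\xi]_\alpha h^\alpha$ in $L^2$. Lemma \ref{lem:stab} and \eqref{Delta} now give $D(t)^2\le C\theta^2+C\int_0^tD(r)^2\,dr$. By Gr\"onwall's lemma,
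\begin{equation}\label{D}
D(T)\le C\theta,\qquad\text{and hence}\qquad\|\Delta_k(x,r)\|\le C\theta .
\end{equation}
At $x=X_i$ the initial values coincide and $V_k(X_i)=\bar u_k(X_i)$. Thus Lemma \ref{lem:stab} and \eqref{D} yield
\begin{equation}\label{final}
\|u_{ik}-\bar u_k(X_i)\|_t^2\le Ct\,\theta^2,
\end{equation}
which is \eqref{main}.

If $\sigma$ does not depend on the measure, the diffusion part of $\Delta_k(X_i,r)$ is bounded by $C|u_{ik}(r)-\bar u_k(X_i,r)|$. By \eqref{final}, its second moment is at most $Cr\theta^2$. Lemma \ref{lem:stab} then improves the right-hand side of \eqref{final} to $Ct^2\theta^2$.
\end{proof}

\begin{remark}[The factor $\sqrt t$ cannot be improved]\label{rem:sharp}
Take $b=0$ and $\sigma_\beta(g)=\max\{1,\int v^1\,g(dy,dv)\}$. Let every coordinate of $\xi_k(x)$ equal $\zeta_k$, where the $\zeta_k$ are independent and uniform on $\{1,3\}$. All the hypotheses of \cite{CCS} hold, including nondegeneracy. The process $S(r)=\sigma_1(f_{N,M}(r))-\sigma_1(f(r))$ is continuous, and $S(0)=\frac1M\sum_m\zeta_m-2$ has second moment $1/M$.

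Let $\tau>0$ be the first time at which $u^1_{ik}$ or $\bar u_k^1(X_i)$ vanishes. Up to time $\tau$ neither is reflected, so their difference is $\int_0^\cdot S\,dW_k^1(X_i)$. By It\^o's isometry and Fatou's lemma,
\[
\liminf_{t\downarrow0}\frac1t\,\|u_{ik}-\bar u_k(X_i)\|_t^2\ge\liminf_{t\downarrow0}\E\Big[\frac1t\int_0^{t\wedge\tau}S(r)^2\,dr\Big]\ge\frac1M .
\]
So, for every $N$ and $M$, the left-hand side of \eqref{main} is not $O(t)$ as $t\downarrow0$.
\end{remark}

\section{Convergence of the empirical measures}\label{sec:empirical}

The same coupling reduces Theorem \ref{thm:emp} to a bound for independent samples. That bound is a special case of Fournier and Guillin \cite[Theorem 1]{FG}, which \cite{CCS} quotes. For completeness we prove it at the end of the section, by a variant of the dyadic method of \cite{Dudley,DSS,FG}.

\begin{lemma}\label{lem:sample}
Let $\mu$ be a probability measure on $\R_+^4$ with $\int|v|^2\,d\mu\le a^2$, where $a>0$. Let $\mu_M$ be the empirical measure of $M$ independent samples from $\mu$. Then $\E[\w_1(\mu_M,\mu)]\le C_0\,a\,M^{-1/4}$ for an absolute constant $C_0$.
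\end{lemma}

We use Kantorovich--Rubinstein duality \cite[Theorem 1.14]{Villani}: $\w_1(\mu,\nu)$ is the supremum of $\int\varphi\,d(\mu-\nu)$ over all $1$-Lipschitz functions $\varphi$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:emp}}]
The coupling $\pi_t$ and \eqref{D} give
\[
\E\big[\w_1(f_{N,M}(t),g_M(t))\big]\le h+D(T)\le C\theta .
\]
A $1$-Lipschitz function of $(y,v)$ is $1$-Lipschitz in $v$ for each $y$. Hence duality, \eqref{V} and Lemma \ref{lem:sample} give
\[
\E\big[\w_1(g_M(t),f(t))\big]\le\int_Q\E\Big[\w_1\Big(\frac1M\sum_{m=1}^M\delta_{V_m(y,t)},\,f(t,y)\Big)\Big]dy\le CAM^{-1/4}.
\]
Adding the two bounds proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sample}}]
By scaling, assume $a=1$. In this proof $C$ is absolute. For $j\ge0$ and $z\in\{0,1,2,\dots\}^4$, put $s_j=2^jM^{-1/4}$ and $I_{j,z}=s_j(z+[0,1)^4)$. Let $P_jv=s_jz$ for $v\in I_{j,z}$. For a $1$-Lipschitz $\varphi$,
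\[
\varphi-\varphi(0)=(\varphi-\varphi\circ P_0)+\sum_{j\ge0}(\varphi\circ P_j-\varphi\circ P_{j+1})\qquad\text{on }\R^4_+,
\]
with partial sums bounded by $|v|$. The first term is bounded by $2s_0$. The $j$-th term of the series is bounded by $2s_j$, is constant on each $I_{j,z}$, and vanishes on $I_{j,0}$. By duality,
\begin{equation}\label{dyadic}
\w_1(\mu_M,\mu)\le4s_0+2\sum_{j\ge0}s_j\sum_{z\ne0}|\mu_M(I_{j,z})-\mu(I_{j,z})| .
\end{equation}
If $\mu(I)=p$, then $\E|\mu_M(I)-p|\le\min\{2p,(p/M)^{1/2}\}\le2p^{5/7}M^{-2/7}$. The moment assumption gives $\sum_z\mu(I_{j,z})(1+|s_jz|^2)\le2$. Also $|y|\le3|z|$ for $y\in z+[0,1)^4$ and $z\ne0$. H\"older's inequality therefore yields
\[
\sum_{z\ne0}\mu(I_{j,z})^{5/7}\le2\Big(\sum_{z\ne0}(1+|s_jz|^2)^{-5/2}\Big)^{2/7}
\le2\Big(\int_{\R^4}\big(1+|s_jy/3|^2\big)^{-5/2}dy\Big)^{2/7}=Cs_j^{-8/7}.
\]
Taking expectations in \eqref{dyadic}, we conclude that
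\[
\E[\w_1(\mu_M,\mu)]\le4M^{-1/4}+CM^{-2/7}\sum_{j\ge0}s_j^{-1/7}\le CM^{-1/4}.\qedhere
\]
\end{proof}

\end{document}
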